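\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\hI}{\widehat{\mathcal I}}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbR}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\rs}{\mathbin{\restriction}}
\newcommand{\leI}{\leq_{\mathcal I}}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
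\newtheorem{definition}[thm]{Definition}

\title[Nontrivial automorphisms under OCA]{Nontrivial automorphisms under the Open~Coloring~Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Todorcevic's Open Coloring Axiom and Martin's Axiom together do not imply that isomorphisms between quotients of $\cP(\omega)$ over Borel ideals have continuous representations. For an explicit $F_{\sigma\delta}$ ideal $\cJ$, it is relatively consistent with ZFC that both axioms hold and $\cP(\omega)/\cJ$ has $2^{\fc}$ automorphisms. This answers a question of Farah, Ghasemi, Vaccaro and Vignati.

Over a model of PFA the automorphisms can be added without changing $\cP(\omega_1)$. We can therefore also have the Bounded Proper Forcing Axiom and Woodin's axiom $(*)$.

The main step is a preservation lemma for open colorings, which applies to every analytic ideal that lacks a weak form of closed approximations.
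\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cI$ and $\cJ$ be ideals on $\omega$ and let $\Phi\colon\cP(\omega)/\cI\to\cP(\omega)/\cJ$ be a homomorphism. A map $F\colon\cP(\omega)\to\cP(\omega)$ \emph{represents $\Phi$ on} $\cK\subseteq\cP(\omega)$ if
\[
\Phi([a]_{\cI})=[F(a)]_{\cJ}\qquad\text{for all }a\in\cK.
\]
If $\cK=\cP(\omega)$, then $F$ is a \emph{representation}, or a lifting, of $\Phi$. The set-theoretic half of the rigidity problem for Borel quotients asks which axioms guarantee that every isomorphism has a continuous representation.

Under the Continuum Hypothesis $\cP(\omega)/\Fin$ has $2^{\fc}$ automorphisms (\cite{Ru}), and there are only $\fc$ continuous maps to represent them. Shelah found a model in which all of its automorphisms are trivial (\cite{Sh:b}). This conclusion was later derived from the Proper Forcing Axiom, PFA (\cite{ShSt:PFA}), then from Todorcevic's Open Coloring Axiom, OCA, together with Martin's Axiom, MA (\cite{Ve}), and finally from OCA alone (\cite{DFV}). Farah conjectured that PFA gives continuous representations for isomorphisms between all Borel quotients (\cite{Fa:Rig}). Farah and Shelah proved that the conclusion of this conjecture holds in a forcing extension (\cite{FaSh}).

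The theory OCA+MA has become the standard hypothesis of the subject. It yields rigidity for quotients over analytic P-ideals (\cite{Fa:AQ}), for the Calkin algebra (\cite{Fa:All}), and for coronas of separable C*-algebras (\cite{Vi}). For Boolean algebras the central result is the following.

\medskip
\noindent\textbf{OCA Lifting Theorem} (Farah, \cite{Fa:Biba}). \emph{Assume OCA and MA, and let $\cJ$ be countably $80$-determined by closed approximations. Then every homomorphism from $\cP(\omega)$ into $\cP(\omega)/\cJ$ is represented on a nonmeager ideal by a continuous map.}
\medskip

The hypothesis on $\cJ$ is recalled in \S\ref{S.Thin}. It holds for all $F_\sigma$ ideals, all analytic P-ideals, and many other $F_{\sigma\delta}$ ideals. Farah, Ghasemi, Vaccaro and Vignati asked in \cite{FGVV} whether OCA+MA gives the lifting theorem for all analytic ideals and, failing that, whether it still gives continuous representations for all isomorphisms between analytic quotients. We show that both answers are negative. No large cardinals are needed.

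\begin{theorem}\label{T1}
There is an $F_{\sigma\delta}$ ideal $\cJ$ on $\omega$ such that the following hold in some forcing extension.
\begin{enumerate}
\item OCA, MA, and $\fc=\aleph_2$.
\item The Boolean algebra $\cP(\omega)/\cJ$ has $2^{\fc}$ automorphisms.
\item Some automorphism of $\cP(\omega)/\cJ$ is not represented by any Borel map on any nonmeager ideal.
\end{enumerate}
\end{theorem}

By the OCA Lifting Theorem, $F_{\sigma\delta}$ cannot be improved to $F_\sigma$. Theorem~\ref{T1} also separates the rigidity of the classical quotients from that of Borel quotients in general.

\begin{corollary}
It is relatively consistent with ZFC that all automorphisms of $\cP(\omega)/\Fin$ are trivial and all automorphisms of the Calkin algebra are inner, while a quotient over an $F_{\sigma\delta}$ ideal has $2^{\fc}$ automorphisms.
\end{corollary}

\begin{proof}
The first two assertions follow from OCA+MA by \cite{Ve} and \cite{Fa:All}.
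\end{proof}

Only one property of the ideal matters. Call $\cK\subseteq\cP(\omega)$ \emph{thin} if every cofinite subset of $\omega$ has a finite subset that cannot be covered by two members of $\cK$. Call it \emph{$\sigma$-thin} if it is a countable union of thin sets. For an ideal $\cI$ on $\omega$ define an ideal on $D=\{(j,i): i\leq j<\omega\}$ by
\[
\hI=\{a\subseteq D:\{j: a_j\neq\emptyset\}\in\cI\},\qquad\text{where } a_j=\{i:(j,i)\in a\}.
\]

\begin{theorem}\label{T2}
Let $\cI$ be any analytic ideal that is not $\sigma$-thin. Then there is a forcing extension in which the conclusions of Theorem~\ref{T1} hold for $\cJ=\hI$. If PFA holds, then the forcing can be chosen to be $\sigma$-closed, to preserve all cardinals, and to add no $\omega_1$-sequences of ordinals.
\end{theorem}

Thus the conclusions of Theorem~\ref{T1} can be combined with any statement about $H(\aleph_2)$ that is consistent with PFA. In particular we have the following, where BPFA is the Bounded Proper Forcing Axiom.

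\begin{corollary}\label{C.star}
If a supercompact cardinal is consistent with ZFC, then so are the conclusions of Theorem~\ref{T1} together with BPFA and Woodin's axiom $(*)$.
\end{corollary}

\begin{proof}
Start from a model of $\mathrm{MM}^{++}$. It satisfies PFA and, by \cite{AsSc}, also $(*)$. Apply Theorem~\ref{T2} to the ideal of Proposition~\ref{P.ideal}. The axiom $(*)$ is a statement about $L(\cP(\omega_1))$ and is therefore preserved. By \cite{Ba}, BPFA is equivalent to the assertion that $H(\aleph_2)$ is $\Sigma_1$-elementary in the $H(\aleph_2)$ of every proper forcing extension. This is preserved by any proper forcing that does not change $H(\aleph_2)$.
\end{proof}

Our results do not refute the conjecture about full PFA. They show that it cannot be proved from OCA+MA, even with the help of BPFA and $(*)$.

\subsection{The plan}
Veli\v ckovi\'c showed in \cite{Ve} that a $\sigma$-closed poset of partial permutations, ordered by extension modulo $\Fin$, adds a nontrivial automorphism of $\cP(\omega)/\Fin$ to a model of PFA while preserving MA. It necessarily destroys OCA. We use a version of his poset, ordered modulo $\cI$ (\S\ref{S.Perm}). As in Shelah and Stepr\=ans' study of his model (\cite{ShSt:Some}), we analyze it through an auxiliary proper forcing in which extension is exact. This forcing is close to the groupwise Silver forcing of \cite{FaSh}, and it has continuous reading of names (\S\ref{S.Fusion}).

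The new point is that OCA survives when $\cI$ is not $\sigma$-thin. Suppose that the auxiliary forcing covers an open graph by countably many independent sets. A condition that forces a vertex into the graph still does so after any change on a set in $\cI$. Two suitably chosen sets in $\cI$ cover an arbitrarily long interval, and so two such conditions can be made to agree on that interval. By continuity the graph was already covered by countably many independent sets (Lemma~\ref{L.key}). In the remaining case a fragment of PFA supplies an uncountable clique. In \S\ref{S.Ref} we force this fragment without large cardinals.

\subsection{Notation and conventions}
Ideals are proper and contain all finite sets. We identify countably infinite sets with $\omega$ when convenient; thinness does not depend on the identification. Analytic sets and continuous maps are identified with their countable codes and are reinterpreted in forcing extensions. Stronger conditions are smaller, and `directed' means nonempty and downward directed.

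OCA is the assertion that every open graph on a separable metrizable space either has an uncountable clique or is a countable union of independent sets (\cite{To}). We use the standard facts that PFA implies MA and $\fc=\aleph_2$, and that the latter two imply $\mathfrak p=2^{\aleph_1}=\aleph_2$.

\section{Thin sets}\label{S.Thin}

For $\cK\subseteq\cP(\omega)$ let $\cK^{(d)}$ consist of all sets that are covered, up to a finite set, by $d$ members of $\cK$. An ideal $\cI$ is \emph{countably $d$-determined by closed approximations} (\cite{Fa:Luzin}) if there are closed hereditary sets $\cK_n$ such that $\cI=\bigcap_n\cK_n^{(1)}=\bigcap_n\cK_n^{(d)}$. If $d\geq2$, then such an ideal is $\sigma$-thin. Indeed, $\omega\notin\cK_n^{(2)}$ for some $n$, and by compactness each set $\{a:a\setminus k\in\cK_n\}$ is then thin.

Kwela recently found $F_{\sigma\delta}$ ideals that are not even countably $1$-determined (\cite{Kw}). The example that we need is built instead on the two binary expansions of a dyadic rational.

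\begin{prop}\label{P.ideal}
There is an $F_{\sigma\delta}$ ideal that is not $\sigma$-thin.
\end{prop}

\begin{proof}
Let $\rho\colon2^\omega\to[0,1]$ be given by $\rho(z)=\sum_k z(k)2^{-k-1}$. Call two elements of $2^n$ \emph{neighbors} if they are consecutive in the lexicographic order. Let $\Omega_n$ be the set of nonempty $v\subseteq2^n$ that contain no two neighbors, and let $\Omega=\bigcup_n\Omega_n$. Call a finite set $X\subseteq2^\omega$ \emph{admissible} if $\rho$ is injective on $X$, and put
\[
\Omega(X)=\bigcup_n\{v\in\Omega_n: z\rs n\in v\text{ for all }z\in X\}.
\]
If $z\rs n$ and $z'\rs n$ are neighbors, then $|\rho(z)-\rho(z')|\leq2^{1-n}$. Hence $\Omega(X)$ is infinite whenever $X$ is admissible.

For a finite set $E$ of rationals, let $\cI_E$ consist of those $a\subseteq\Omega$ for which there is an admissible $X$ such that $\rho[X]\cap E=\emptyset$ and $a\cap\Omega(X)$ is finite. Let
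\[
\cI=\bigcap_E\cI_E.
\]
This family is hereditary, contains all finite sets, and does not contain $\Omega$. Suppose that $a,a'\in\cI$, and fix $E$. Choose $X$ witnessing $a\in\cI_E$. Let $E'$ consist of $E$ and the rationals in $\rho[X]$, and choose $X'$ witnessing $a'\in\cI_{E'}$. Irrationals have unique binary expansions, so $X\cup X'$ is admissible. Since $\Omega(X\cup X')=\Omega(X)\cap\Omega(X')$, it witnesses $a\cup a'\in\cI_E$. Thus $\cI$ is an ideal.

For $k\geq1$ and $l\geq0$ consider the tuples $(a,z_1,\dots,z_l)$ with the following two properties. The numbers $\rho(z_i)$ are at distance at least $1/k$ from each other and from every point of $E$, and $a\cap\Omega(\{z_1,\dots,z_l\})\subseteq\bigcup_{n<k}\Omega_n$. These tuples form a compact set, and $\cI_E$ is the union over $k$ and $l$ of the projections of these sets. So $\cI_E$ is $F_\sigma$ and $\cI$ is $F_{\sigma\delta}$.

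If $\rho(z)$ is irrational, then $a^z=\Omega\setminus\Omega(\{z\})$ belongs to $\cI$. Suppose that $\cI=\bigcup_i\cK_i$. By the Baire category theorem there are $i$ and $s\in2^{<\omega}$ such that $\{z:a^z\in\cK_i\}$ is dense among the extensions of $s$. Given $k$, choose $z\supseteq s\conc0\conc1^k$ and $z'\supseteq s\conc1\conc0^k$ in this set. For $|s|<n\leq|s|+k$ the sequences $z\rs n$ and $z'\rs n$ are neighbors, and therefore $\Omega_n\subseteq a^z\cup a^{z'}$. Hence every finite subset of $\bigcup_{n>|s|}\Omega_n$ is covered by two members of $\cK_i$, and $\cK_i$ is not thin.
\end{proof}

The next lemma puts the failure of $\sigma$-thinness into a normal form. Its proof is the usual derivative argument for analytic sets.

\begin{lemma}\label{L.tree}
Let $\cI$ be an analytic ideal on $\omega$ that is not $\sigma$-thin. There are natural numbers $m_s$ and finite sets $e_{s\conc l}$, for $s\in\omega^{<\omega}$ and $l\in\omega$, such that
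\begin{enumerate}
\item $m_s<m_{s\conc l}$ and $e_{s\conc l}\subseteq[m_s,m_{s\conc l})$,
\item $e_{s\conc(2l)}\cup e_{s\conc(2l+1)}=[m_s,m_s+l)$,
\item $g_t=\bigcup_{k\geq1}e_{t\rs k}$ belongs to $\cI$ for every $t\in\omega^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\colon\omega^\omega\to\cI$ be a continuous surjection. Remove from $\omega^\omega$ all basic open sets with $\sigma$-thin image. The remaining closed set $C$ is nonempty, and no nonempty relatively open $U\subseteq C$ has $\sigma$-thin image. For each such $U$ we can therefore fix $m(U)$ such that every finite subset of $[m(U),\infty)$ is covered by two members of $f[U]$.

We also construct nonempty relatively clopen sets $U_s\subseteq C$ with $m_s\geq m(U_s)$. Start with $U_\emptyset=C$ and $m_\emptyset=m(C)$. Given $U_s$, $m_s$ and $l$, choose $z_0,z_1\in U_s$ such that $f(z_0)\cup f(z_1)\supseteq[m_s,m_s+l)$. For $\varepsilon<2$ and $s'=s\conc(2l+\varepsilon)$ put $e_{s'}=f(z_\varepsilon)\cap[m_s,m_s+l)$. Let $U_{s'}\subseteq U_s$ be a relatively clopen neighborhood of $z_\varepsilon$, of diameter at most $2^{-|s|}$, on which $f(z)\supseteq e_{s'}$. Choose $m_{s'}>\max(m_s+l,m(U_{s'}))$.

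For $t\in\omega^\omega$ the sets $U_{t\rs k}$ have a common point $z$, and $g_t\subseteq f(z)\in\cI$.
\end{proof}

By (1), the map $t\mapsto g_t$ is continuous, and $g_t\cap m_s$ is the same for all $t\supseteq s$.

\begin{lemma}\label{L.power}
Let $\cI$ be an analytic ideal on $\omega$ that is not $\sigma$-thin.
\begin{enumerate}
\item For every nonempty countable set $T$, the analytic ideal $\cI^T$ of those subsets of $T\times\omega$ all of whose vertical sections lie in $\cI$ is not $\sigma$-thin.
\item In every forcing extension, $\cI$ is an ideal that is not $\sigma$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $T=\{\xi_k:k<|T|\}$ without repetitions, and for $a\subseteq\omega$ let $a^*=(T\times a)\cup\{(\xi_k,j):j<k\}$. The map $a\mapsto a^*$ preserves nonempty unions, sends $\cI$ into $\cI^T$, and sends cofinite sets to cofinite sets. Every finite subset of $a^*$ is included in $b^*$ for some finite $b\subseteq a$. Hence the preimage of a thin set is thin.

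(2) The closure of a thin set is thin, and thinness is a Borel property of closed sets. So `$\cI$ is covered by a sequence of closed thin sets' is a $\mathbf\Sigma^1_2$ statement equivalent to $\sigma$-thinness. Being an ideal is $\mathbf\Pi^1_2$. Apply Shoenfield's Absoluteness Theorem.
\end{proof}

\section{Partial permutations}\label{S.Perm}

From now on $\cI$ is a fixed analytic ideal on $\omega$ that is not $\sigma$-thin. By the theorem of Jalali-Naini and Talagrand (see \cite[Theorem~3.10.1]{Fa:AQ}), we can fix a partition of $\omega$ into consecutive nonempty finite intervals $L_n$ such that no member of $\cI$ includes infinitely many of them. This property is $\mathbf\Pi^1_1$, and so it persists in forcing extensions. We call the intervals $L_n$ \emph{levels}.

The compact group $\Gamma=\prod_j\Sym(j+1)$ acts on $D$ by $x(j,i)=(j,x(j)(i))$. This action preserves $\hI$.

\begin{definition}
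Let $\bfQ$ be the set of sequences $p=(p(j):j\in\omega)$ such that
\begin{enumerate}
\item $p(j)$ is a partial injection from $j+1$ into $j+1$,
\item $|(j+1)\setminus\dom p(j)|$ has the same value, $\nor_n(p)$, for all $j\in L_n$,
\item $\limsup_n\nor_n(p)=\infty$.
\end{enumerate}
Write $q\leq p$ if $q(j)\supseteq p(j)$ for all $j$, and $q\leI p$ if this holds for all $j$ outside a set in $\cI$. Write $q=_{\cI}p$ if $q\leI p\leI q$. Let
\[
[p]=\{x\in\Gamma:x(j)\supseteq p(j)\text{ for all }j\}.
\]
\end{definition}

For a set $\Lambda$ let $\bbP_\Lambda$ consist of all functions from a subset of $\Lambda$ of size at most $\aleph_1$ into $\bfQ$. Order it by letting $q\leI p$ if $\dom q\supseteq\dom p$ and $q(\xi)\leI p(\xi)$ for all $\xi\in\dom p$.

\subsection{Properties of $\bbP_\Lambda$}
Part (3) of the following lemma adapts an argument from \cite{ShSt:Some}.

\begin{lemma}\label{L.Q}
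\begin{enumerate}
\item If $q\leI p$ in $\bfQ$, then there is $q'\leq p$ with $q'=_{\cI}q$.
\item The order $(\bfQ,\leI)$ is $\sigma$-closed, and hence so is $\bbP_\Lambda$.
\item If $\mathfrak p>\aleph_1$, then every $\leq$-directed $\cF\subseteq\bfQ$ of size at most $\aleph_1$ has a $\leI$-lower bound.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $e=\{j:q(j)\not\supseteq p(j)\}$ includes only finitely many levels. On these let $q'=p$. Every other level $L_n$ satisfies $\nor_n(q)\leq\nor_n(p)$. For $j\in L_n\cap e$ let $q'(j)$ be an extension of $p(j)$ that is undefined at exactly $\nor_n(q)$ points. For $j\notin e$ let $q'(j)=q(j)$.

(2) By (1) it suffices to consider a sequence $p_0\geq p_1\geq\cdots$. Choose $n_0<n_1<\cdots$ with $\nor_{n_k}(p_k)\geq k$, and put $n_{-1}=-1$. The condition that agrees with $p_k$ on $L_n$ for $n_{k-1}<n\leq n_k$ is a $\leI$-lower bound.

(3) For $q\in\cF$ and $k\in\omega$ let
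\[
A_{q,k}=\{r\rs L_n: r\leq q,\ n\geq k,\ \nor_n(r)\geq k\}.
\]
These are infinite subsets of a fixed countable set, and they form a filter base. Let $A$ be an infinite set almost included in each of them. Each level carries only finitely many restrictions, so we may assume that $A$ has at most one element on each level. By compactness pick $x\in\bigcap_{q\in\cF}[q]$. Let $p$ agree with the elements of $A$ on their levels, and with $x$ on all other levels. Then $p\in\bfQ$, and for each $q\in\cF$ we have $p(j)\supseteq q(j)$ for all but finitely many $j$.
\end{proof}

\begin{prop}\label{P.auto}
The forcing $\bbP_\Lambda$ adds pairwise distinct automorphisms $\Phi_\xi$, for $\xi\in\Lambda$, of $\cP(D)/\hI$. None of them is represented by a Borel map on a nonmeager ideal.
\end{prop}

\begin{proof}
Say that $p\in\bfQ$ \emph{decides} $a\subseteq D$ if $x[a]$ is the same for all $x\in[p]$. Every $p$ has an extension $q\leq p$ that decides a given $a$. To see this, for $j\in L_n$ choose a set $w_j\subseteq(j+1)\setminus\dom p(j)$ of size $\lceil\nor_n(p)/2\rceil$ that is included in $a_j$ or disjoint from it. Let $q(j)$ be an extension of $p(j)$ with domain $(j+1)\setminus w_j$. For every $x\in[q]$ the set $x(j)[w_j]$ is the complement of the range of $q(j)$, so $q$ decides $a$. Symmetrically, there is $q\leq p$ such that $x^{-1}[a]$ is the same for all $x\in[q]$.

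Let $G$ be generic. It adds no reals, and $G_\xi=\{p(\xi):p\in G,\ \xi\in\dom p\}$ is generic for $(\bfQ,\leI)$. Define
\[
\Phi_\xi([a]_{\hI})=[x[a]]_{\hI},\qquad\text{where $p\in G_\xi$ decides $a$ and $x\in[p]$.}
\]
The choice of $p$ does not matter. Indeed, if $q\leI p,p'$, then every element of $[q]$ agrees outside a set in $\cI$ with an element of $[p]$ and with an element of $[p']$. Any finitely many sets are decided by one $p\in G_\xi$, and on them $\Phi_\xi$ acts as a single element of $\Gamma$. Hence $\Phi_\xi$ is a well-defined injective homomorphism. The density assertion about $x^{-1}[a]$ shows that it is onto.

Now fix $p\in\bfQ$. Choose an infinite $W\subseteq\omega$ such that $\nor_n(p)\geq2$ for $n\in W$ and $\nor_n(p)$ is unbounded for $n\notin W$. Let $L=\bigcup_{n\in W}L_n$ and $B=\{(j,i)\in D:j\in L\}$. Choose $x_0,x_1\in[p]$ and $i_j\leq j$ such that $x_0(j)(i_j)\neq x_1(j)(i_j)$ for all $j\in L$. For $\varepsilon<2$ let $p_\varepsilon\leq p$ agree with $x_\varepsilon$ on $L$ and with $p$ elsewhere. Then $p_\varepsilon$ decides every $a\subseteq B$, with value $x_\varepsilon[a]$. For comeager many $a\subseteq B$ there are infinitely many $n\in W$ such that $a_j=\{i_j\}$ for all $j\in L_n$. By the choice of the levels,
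\begin{equation}\label{E.diff}
x_0[a]\mathbin\triangle x_1[a]\notin\hI\qquad\text{for comeager many }a\subseteq B.
\end{equation}

Suppose that $\xi\neq\eta$. Given a condition of $\bbP_\Lambda$, apply this construction at the coordinate $\xi$ and fix one $a$ as in \eqref{E.diff}. Extend the coordinate $\eta$ to decide $a$. One of $p_0,p_1$ then ensures that $\Phi_\xi([a]_{\hI})\neq\Phi_\eta([a]_{\hI})$.

Finally, let $F\colon\cP(D)\to\cP(D)$ be Borel; it is coded in the ground model. By \eqref{E.diff}, for some $\varepsilon$ the analytic set
\[
C=\{a\subseteq B:F(a)\mathbin\triangle x_\varepsilon[a]\in\hI\}
\]
is not comeager in $\cP(B)$. By genericity this happens for some $p$, $B$ and $\varepsilon$ with $p_\varepsilon\in G_\xi$. If $F$ represented $\Phi_\xi$ on a nonmeager ideal $\cK$, then $C$ would include $\cK\cap\cP(B)$. This set is nonmeager in $\cP(B)$ and closed under finite changes. Since $C$ has the property of Baire, it would be comeager, a contradiction.
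\end{proof}

\section{Preservation of OCA}

\subsection{Open colorings}
We use a familiar universal open graph. Let $Y$ be the set of partial functions from $\omega$ to $2$, identified with $3^\omega$. Incompatibility of functions is an open graph on $Y$, and we call its cliques \emph{antichains}. Say that $Z\subseteq Y$ is \emph{countably covered} if there are $h_i\in2^\omega$, for $i\in\omega$, such that every $y\in Z$ is included in some $h_i$. Equivalently, $Z$ is a countable union of sets of pairwise compatible functions.

\begin{lemma}\label{L.univ}
If every subset of $Y$ is countably covered or includes an uncountable antichain, then OCA holds.
\end{lemma}

\begin{proof}
Let $O\subseteq X^2$ be open, symmetric and irreflexive, and let $U_k$, for $k\in\omega$, be a base of $X$. For $z\in X$ let $y_z(k)=0$ if $z\in U_k$, let $y_z(k)=1$ if $\{z\}\times U_k\subseteq O$, and leave $y_z(k)$ undefined otherwise. Then $(z,z')\in O$ if and only if $y_z$ and $y_{z'}$ are incompatible. Apply the hypothesis to $\{y_z:z\in X\}$.
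\end{proof}

We need the following result, stated here for this graph.

\begin{thm}[{Todorcevic, \cite[Theorem~4.4 and \S8]{To}}]\label{T.Tod}
If $Z\subseteq Y$ is not countably covered, then some proper forcing adds an uncountable antichain included in $Z$. Under CH the forcing can be chosen to be ccc and of size~$\aleph_1$.
\end{thm}

\subsection{Changing conditions on small sets}
In this subsection $T$ is a nonempty countable set. The relations $\leq$ and $\leI$ on $\bfQ^T$ are defined coordinatewise, and for $p\in\bfQ^T$ we let $[p]=\prod_{\xi\in T}[p(\xi)]$. By the level $(\xi,n)$ we mean $\{\xi\}\times L_n$. Thus $[p]$ is a product of nonempty finite sets, one for each level.

\begin{lemma}\label{L.meager}
If $q\in\bfQ^T$ and $M$ is meager in $[q]$, then there is $r\leq q$ such that $[r]\cap M=\emptyset$.
\end{lemma}

\begin{proof}
Cover $M$ by an increasing sequence of closed nowhere dense sets $M_k\subseteq[q]$. There are $x\in[q]$ and pairwise disjoint finite sets of levels $E_k$ such that no point of $M_k$ agrees with $x$ on $E_k$. To find $E_k$ and the values of $x$ on it, treat in turn the finitely many possible patterns on $\bigcup_{l<k}E_l$.

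Comeager many $a\subseteq\omega$ have the property that, for every $\xi\in T$, the numbers $\nor_n(q(\xi))$ with $(\xi,n)\notin\bigcup_{k\in a}E_k$ are unbounded. Fix an infinite such $a$. Let $r$ agree with $x$ on $\bigcup_{k\in a}E_k$ and with $q$ on all other levels.
\end{proof}

The following is the main lemma, and the only place where we use the assumption that $\cI$ is not $\sigma$-thin.

\begin{lemma}\label{L.key}
Let $p\in\bfQ^T$, and let $h_i\colon[p]\to2^\omega$ be continuous for $i\in\omega$. Let $Z$ be the set of all $y\in Y$ for which there is $q\leq p$ with the following property:
\begin{equation}\label{E.key}
\text{if $r\leq p$ and $r\leI q$, then $y\subseteq h_i(x)$ for some $x\in[r]$ and some $i$.}
\end{equation}
Then $Z$ is countably covered.
\end{lemma}

\begin{proof}
Identify $T\times\omega$ with $\omega$. Conditions in $\bfQ^T$ are then sequences of partial injections indexed by $k\in\omega$, and points of $[p]$ are sequences of permutations. By Lemma~\ref{L.power} we can fix $m_s$, $e_s$ and $g_t$ as in Lemma~\ref{L.tree} for the ideal $\cI^T$.

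For $i\in\omega$, $s\in\omega^{<\omega}$ and $v\in\{x\rs m_s:x\in[p]\}$, let $Z_{i,s,v}$ be the set of $y\in Y$ for which there is $x\in[p]$ such that $x\rs m_s=v$ and
\begin{equation}\label{E.color}
\text{$y\subseteq h_i(z)$ whenever $z\in[p]$, $l\in\omega$, and $\{k:z(k)\neq x(k)\}\subseteq e_{s\conc l}$.}
\end{equation}
There are countably many sets $Z_{i,s,v}$. We prove that each of them consists of pairwise compatible functions and that together they cover $Z$.

\smallskip
\emph{Compatibility.} Let $y,y'\in Z_{i,s,v}$ have witnesses $x,x'$. For $l\in\omega$ let $z_l$ agree with $x'$ on $e_{s\conc(2l)}$ and with $x$ elsewhere. Let $z'_l$ agree with $x$ on $e_{s\conc(2l+1)}\setminus e_{s\conc(2l)}$ and with $x'$ elsewhere. Both points are in $[p]$, and \eqref{E.color} gives $y\subseteq h_i(z_l)$ and $y'\subseteq h_i(z'_l)$.

The points $z_l$ and $z'_l$ both extend $v$, and by Lemma~\ref{L.tree}(2) they also agree on $[m_s,m_s+l)$. Fix $n\in\dom y\cap\dom y'$. Since $h_i$ is uniformly continuous, for large $l$ we have
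\[
y(n)=h_i(z_l)(n)=h_i(z'_l)(n)=y'(n).
\]

\smallskip
\emph{Covering.} Let $H$ be the compact group of sequences of permutations $u$ such that $u(k)$ fixes the range of $p(k)$ pointwise for every $k$. It acts transitively on $[p]$ by composition on the left. It acts in the same way on the conditions $r\leq p$, and $[ur]=u[r]$. For $t\in\omega^\omega$ and $u\in H$, let $u^t\in H$ agree with $u$ on $g_t$ and with the identity elsewhere. The map $(t,u)\mapsto u^t$ is continuous.

Fix $y\in Z$ and $q$ as in \eqref{E.key}. Consider the closed sets
\[
C_i=\{(t,u,x)\in\omega^\omega\times H\times[q]: y\subseteq h_i(u^tx)\}.
\]
Fix $(t,u)$. If $r\leq q$, then $u^tr\leq p$, and $u^tr\leI q$ because $g_t\in\cI^T$. By \eqref{E.key}, the section of $\bigcup_iC_i$ at $(t,u)$ meets $[r]$. Lemma~\ref{L.meager} now shows that this section is nonmeager in $[q]$.

By the Kuratowski--Ulam theorem $\bigcup_iC_i$ is nonmeager, so some $C_i$ has nonempty interior. Hence there are $s\in\omega^{<\omega}$, $u_0\in H$, $x_0\in[q]$ and $m$ such that
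\begin{equation}\label{E.open}
y\subseteq h_i(u^tx_0)\qquad\text{whenever $t\supseteq s$, $u\in H$ and $u\rs m=u_0\rs m$.}
\end{equation}
By extending $s$ we may assume that $m_s\geq m$. The sequence $v=(u_0^tx_0)\rs m_s$ does not depend on $t\supseteq s$. Let $x\in[p]$ extend $v$ and agree with $x_0$ from $m_s$ on.

We check that $x$ satisfies \eqref{E.color}. Suppose that $z\in[p]$ differs from $x$ only on $e_{s\conc l}$. Take any $t\supseteq s\conc l$. Define $u\in H$ by $u(k)=u_0(k)$ for $k<m_s$, and $u(k)=z(k)x_0(k)^{-1}$ for $k\geq m_s$. Since $e_{s\conc l}\subseteq g_t\setminus m_s$, we have $u^tx_0=z$. Thus $y\subseteq h_i(z)$ by \eqref{E.open}, and $y\in Z_{i,s,v}$.
\end{proof}

\subsection{Fusions and continuous reading of names}\label{S.Fusion}
Let $\bbS$ be the set of pairs $(p,T)$ such that $p\in\bbP_{\omega_2}$ and $T$ is a nonempty countable subset of $\dom p$. Order it by
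\[
(q,U)\leq(p,T)\quad\text{if}\quad q\leI p,\quad U\supseteq T,\quad\text{and}\quad q\rs T\leq p\rs T.
\]
Note that $\bbS\subseteq H(\aleph_2)$. By Lemma~\ref{L.Q}(1),
\begin{equation}\label{E.proj}
\text{if $(p,T)\in\bbS$ and $q\leI p$, then $(q',T)\leq(p,T)$ for some $q'=_{\cI}q$.}
\end{equation}

For $s=(p,T)$ write $[s]=[p\rs T]$. If $E\subseteq T\times\omega$ is a finite set of levels and $x\in[s]$, let $s^{x,E}$ be the condition obtained from $s$ by inserting the values of $x$ on the levels in $E$. For a fixed $E$ there are finitely many such conditions, and they form a predense set below $s$. A generic filter $\dot H$ therefore determines a point $\dot x\in\Gamma^{\omega_2}$ such that $\dot x\rs T\in[s]$ for all $s=(p,T)\in\dot H$.

In \S\ref{S.Ref} we also need suborders of $\bbS$. Call $N$ \emph{suitable} if it is a transitive model of ZFC without the power set axiom, with choice in the form of the well-ordering principle, and it is closed under $\omega$-sequences. The next two lemmas are stated for $\bbS_N=\bbS\cap N$, where $N$ is suitable. Dense sets and names need not belong to $N$. The case $N=H(\aleph_2)$ gives $\bbS$ itself.

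\begin{lemma}\label{L.crn}
The forcing $\bbS_N$ is proper. Given $s\in\bbS_N$ and names $\dot h_i$, $i\in\omega$, for elements of $2^\omega$, there are $s'=(p,T)\leq s$ in $\bbS_N$ and continuous maps $h_i\colon[s']\to2^\omega$ such that $s'$ forces $\dot h_i=h_i(\dot x\rs T)$ for all $i$.
\end{lemma}

\begin{proof}
Let $D_k$, for $k\in\omega$, be dense open subsets of $\bbS_N$. We construct a decreasing sequence $s_k=(p_k,T_k)$ with $s_0=s$, increasing finite sets $F_k\subseteq T_k$, and numbers $n_0<n_1<\cdots$. By bookkeeping we arrange that $\bigcup_kF_k=\bigcup_kT_k$.

Given $s_k$ and $F_k$, choose $n_k$ so that for every $\xi\in F_k$ there is $n<n_k$ with $\nor_n(p_k(\xi))\geq k$. Put $E_k=F_k\times n_k$. Treat in turn the finitely many patterns that points of $[s_k]$ have on $E_k$. For each pattern, insert it into the current condition, extend into $D_k$, and restore the values of $s_k$ on $E_k$. The result is $s_{k+1}\leq s_k$ that agrees with $s_k$ on $E_k$ and satisfies $s_{k+1}^{x,E_k}\in D_k$ for all $x\in[s_{k+1}]$.

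Let $T=\bigcup_kT_k$. For $\xi\in T$ the sequence $p_k(\xi)$ is eventually constant on each level. Its limit $p(\xi)$ is in $\bfQ$ by the choice of the numbers $n_k$. For the other $\xi\in\bigcup_k\dom p_k$ let $p(\xi)$ be a $\leI$-lower bound given by Lemma~\ref{L.Q}(2). Since the sequence $(s_k)$ belongs to $N$, we can carry this out in $N$. Then $s'=(p,T)$ extends every $s_k$, and
\[
(s')^{x,E_k}\in D_k\qquad\text{for all $k$ and all $x\in[s']$.}
\]

To obtain the maps $h_i$, let the sets $D_k$ enumerate the sets of conditions that decide $\dot h_i(n)$, for $i,n\in\omega$. Let $h_i(x)(n)$ be the value forced by the corresponding $(s')^{x,E_k}$.

To prove properness, let the sets $D_k$ enumerate the dense open sets in a countable elementary submodel $M$ containing $s$ and $\bbS_N$, and choose every $s_k$ in $M$. The conditions $s_{k+1}^{x,E_k}$ belong to $D_k\cap M$ and form a predense set below $s'$. So $s'$ is $M$-generic.
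\end{proof}

For $A\subseteq\bbS_N\times Y$ and $\cF\subseteq\bbS_N$ write
\[
A[\cF]=\{y:(s,y)\in A\text{ for some }s\in\cF\}.
\]

\begin{lemma}\label{L.crit}
For $A\subseteq\bbS_N\times Y$ and $s\in\bbS_N$ the following are equivalent, where all conditions range over $\bbS_N$.
\begin{enumerate}
\item Some extension of $s$ forces that $A[\dot H]$ is countably covered.
\item There are $s'=(p,T)\leq s$ and continuous maps $h_i\colon[s']\to2^\omega$ with the following property. Whenever $(s_0,y)\in A$ and $s_1\leq s_0,s'$, there are $s_2\leq s_1$ and $i$ such that $y\subseteq h_i(x\rs T)$ for all $x\in[s_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A condition $s_2\leq s'$ forces $y\subseteq h_i(\dot x\rs T)$ if and only if $y\subseteq h_i(x\rs T)$ for all $x\in[s_2]$. Indeed, each value $h_i(\cdot)(n)$ depends on finitely many levels, and any pattern that a point of $[s_2]$ has on these levels can be inserted into $s_2$. The property in (2) therefore says exactly that $s'$ forces every element of $A[\dot H]$ to be included in some $h_i(\dot x\rs T)$. Now apply Lemma~\ref{L.crn}.
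\end{proof}

Since $N$ is closed under $\omega$-sequences, (2) is a first-order statement about $(N,\in,A)$.

\subsection{Reflection}\label{S.Ref}
Call $\cF\subseteq\bbS$ \emph{balanced} if it is directed and, whenever $(p,T)\in\cF$ and $\xi\in\dom p$, there is $(q,U)\in\cF$ with $\xi\in U$. Every generic filter on $\bbS_N$ is balanced.

\begin{lemma}\label{L.bound}
Assume $\mathfrak p>\aleph_1$. If $\cF\subseteq\bbS$ is balanced and has size at most $\aleph_1$, then there is $q\in\bbP_{\omega_2}$ such that $q\leI p$ for all $(p,T)\in\cF$.
\end{lemma}

\begin{proof}
Let $\dom q$ be the union of the sets $\dom p$ for $(p,T)\in\cF$. For $\xi\in\dom q$ the set $\{p(\xi):(p,T)\in\cF,\ \xi\in T\}$ is $\leq$-directed. It has an element $\leI$-below $p(\xi)$ whenever $(p,T)\in\cF$ and $\xi\in\dom p$. Let $q(\xi)$ be a lower bound of this set given by Lemma~\ref{L.Q}(3).
\end{proof}

The fragment of PFA that we need is the conjunction of MA, $\fc=\aleph_2$, and the following statement. We denote this conjunction by $(\star)$.
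\begin{quote}
Let $s\in\bbS$, let $D_\alpha\subseteq\bbS$ be dense for $\alpha<\omega_1$, and let $A\subseteq\bbS\times Y$. Then there is a balanced $\cF\subseteq\bbS$ of size at most $\aleph_1$ that contains $s$ and meets every $D_\alpha$. If $s$ forces that $A[\dot H]$ is not countably covered, then $\cF$ can be chosen so that $A[\cF]$ includes an uncountable antichain.
\end{quote}

\begin{lemma}\label{L.PFA}
PFA implies $(\star)$.
\end{lemma}

\begin{proof}
Suppose that $s$ forces that $A[\dot H]$ is not countably covered; otherwise omit all references to antichains. Force with $\bbS$ below $s$, and then with the poset that Theorem~\ref{T.Tod} provides for $A[H]$. This iteration is proper.

In the extension, a closing-off argument gives a balanced set $\{s_\alpha:\alpha<\omega_1\}\subseteq H$ with $s_0=s$ that meets every $D_\alpha$, and whose image under $A$ includes an antichain $\{y_\alpha:\alpha<\omega_1\}$. Fix, in the ground model, a map from $\omega_1$ onto the domain of each condition. The properties just listed are then witnessed by finitely many functions from $\omega_1$ or $\omega_1^2$ into $\omega_1$ that choose the indices of the required conditions.

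By PFA there is a filter on the iteration that decides all $\dot s_\alpha$, all $\dot y_\alpha$, and all values of these functions. Each instance of the required properties involves finitely many of these decisions and concerns only ground-model objects. The decided values of the $\dot s_\alpha$ therefore form the required $\cF$.
\end{proof}

The next proof follows the usual method of forcing OCA with a diamond sequence on $\omega_2$.

\begin{prop}\label{P.iter}
There is a forcing extension in which $(\star)$ holds.
\end{prop}

\begin{proof}
After a preliminary forcing we may assume CH and $\diamondsuit(S)$, where $S=\{\delta<\omega_2:\cf(\delta)=\omega_1\}$. Then $|H(\aleph_2)|=\aleph_2$, and there are sets $\dot B_\delta\in H(\aleph_2)$, for $\delta\in S$, with the following property. For every $\dot B\subseteq H(\aleph_2)$ and every large regular $\theta$ there is $M\prec H(\theta)$ of size $\aleph_1$, containing any prescribed parameter, such that
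\[
\delta=M\cap\omega_2\in S\qquad\text{and}\qquad \dot B\cap M=\dot B_\delta.
\]

We define a countable support iteration $(\bbR_\delta:\delta\leq\omega_2)$ of proper forcings of size at most $\aleph_1$. Write $K$ for its generic filter and $V_\delta$ for the extension at stage $\delta$. We use the following standard facts (\cite{Sh:f}, \cite{Ab}). The iteration is proper and $\aleph_2$-cc, and it forces $\fc\leq\aleph_2$. For $\delta<\omega_2$, CH holds in $V_\delta$, and by passing to a copy of a dense subset we may assume that $\bbR_\delta\in H(\aleph_2)$. If $\cf(\delta)>\omega$, then every real of $V_\delta$ appears at an earlier stage. Every element of $H(\aleph_2)^{V[K]}$ has a name in $H(\aleph_2)^V$.

We code a tuple $(Q,\leq_Q,s,A,(D_\alpha)_{\alpha<\omega_1})$ by the tagged disjoint union of $Q$, $\leq_Q$, $\{s\}$, $A$ and the sets $D_\alpha$. Suppose that $\delta\in S$ and that $\dot B_\delta$ is an $\bbR_\delta$-name whose value codes such a tuple, where $Q$ is a proper forcing, $s\in Q$ and $A\subseteq Q\times Y$. At stage $\delta$ we then add a generic $H\subseteq Q$ containing $s$. This preserves CH, since $|Q|\leq\aleph_1$. If $A[H]$ is not countably covered, we follow it by the ccc forcing of Theorem~\ref{T.Tod}. The composition has a dense subset of size at most $\aleph_1$. In all other cases we force trivially.

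Let $B\subseteq H(\aleph_2)$ be a code for a tuple in $V[K]$, and choose a name $\dot B\subseteq H(\aleph_2)^V$ for it. Take $M$ and $\delta$ as above. We require that $M$ contain $\dot B$, the iteration, codes for $\cI$ and the levels, and an enumeration $(\tau_\gamma:\gamma<\omega_2)$ of the names in $H(\aleph_2)^V$. By the chain condition $M[K]\cap\omega_2=\delta$. Hence
\[
N=M[K]\cap H(\aleph_2)^{V[K]}=\{\tau_\gamma[K]:\gamma<\delta\}
\]
is transitive and belongs to $V_\delta$, the value of $\dot B_\delta$ is $B\cap N$, and
\begin{equation}\label{E.elem}
(N,\in,B\cap N)\prec(H(\aleph_2)^{V[K]},\in,B).
\end{equation}

We claim that $N$ is suitable in $V_\delta$. For $\beta<\delta$ the set $H(\aleph_1)^{V_\beta}$ has size $\aleph_1$ and belongs to $M[K]$, so it is included in $N$. Therefore $H(\aleph_1)^{V_\delta}\subseteq N$. An $\omega$-sequence from $N$ that lies in $V_\delta$ has the form $k\mapsto\tau_{c(k)}[K]$ for some $c\colon\omega\to\eta$ in $V_\delta$, with $\eta<\delta$. Composing $c$ with an injection of $\eta$ into $\omega_1$ that lies in $M$ gives an element of $H(\aleph_1)^{V_\delta}$. So $c\in N$, and the sequence is in $N$.

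Suppose first that $B$ codes a ccc poset on $\omega_1$ with $\aleph_1$ dense sets, and that $A=\emptyset$. Then $B\subseteq N$, the poset is ccc in $V_\delta$, and stage $\delta$ adds a filter meeting the dense sets. Thus $V[K]$ satisfies MA and $\fc=\aleph_2$.

Now suppose that $B$ codes $\bbS$ together with $s$, $A$ and $D_\alpha$ as in $(\star)$. Then $B\cap N$ codes $\bbS_N$, $s$, $A\cap N$ and the dense sets $D_\alpha\cap N$. By Lemma~\ref{L.crn}, $\bbS_N$ is proper in $V_\delta$. So stage $\delta$ adds a generic $H\subseteq\bbS_N$. It is a balanced subset of $\bbS^{V[K]}$ of size at most $\aleph_1$ that contains $s$ and meets every $D_\alpha$.

If $s$ forces over $V[K]$ that $A[\dot H]$ is not countably covered, then statement (2) of Lemma~\ref{L.crit} fails in $V[K]$. By \eqref{E.elem} it fails for $\bbS_N$ and $A\cap N$ in $V_\delta$. Hence $(A\cap N)[H]$ is not countably covered in $V_\delta[H]$, and the second half of stage $\delta$ adds an uncountable antichain included in it. Since $\omega_1$ is preserved, $\cF=H$ is as required.
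\end{proof}

\section{Proofs}

\subsection*{Proof of Theorem~\ref{T2}}
If PFA holds, then so does $(\star)$, by Lemma~\ref{L.PFA}. In general, Proposition~\ref{P.iter} and Lemma~\ref{L.power}(2) let us pass to an extension in which $(\star)$ holds and $\cI$ is still not $\sigma$-thin. So assume $(\star)$, and let $\kappa=2^{\aleph_2}$. We show that the $\sigma$-closed forcing $\bbP_\kappa$ is as required.

We have $|\bfQ|=\aleph_2=\aleph_2^{\aleph_1}$. By the $\Delta$-system lemma $\bbP_\kappa$ is $\aleph_3$-cc. Therefore every $\omega_1$-sequence of ordinals and every subset of $Y$ in the extension is added by a factor $\bbP_\Lambda$ with $|\Lambda|=\aleph_2$. Such a factor is isomorphic to $\bbP=\bbP_{\omega_2}$. We prove two claims about this forcing.

\smallskip
\noindent\textbf{Claim 1.} \emph{The forcing $\bbP$ adds no $\omega_1$-sequences of ordinals.}

Let $D_\alpha\subseteq\bbP$ be dense open for $\alpha<\omega_1$, and let $p_0\in\bbP$ be nonempty. Choose $T_0$ such that $(p_0,T_0)\in\bbS$. By \eqref{E.proj} the sets $\{(q,U)\in\bbS:q\in D_\alpha\}$ are dense in $\bbS$. By $(\star)$, some balanced family of size at most $\aleph_1$ contains $(p_0,T_0)$ and meets all of them. Lemma~\ref{L.bound} gives an extension of $p_0$ in $\bigcap_\alpha D_\alpha$.

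\smallskip
\noindent\textbf{Claim 2.} \emph{In the extension by $\bbP$, every subset of $Y$ is countably covered or includes an uncountable antichain.}

Let $\dot Z$ be a $\bbP$-name for a subset of $Y$, and let $p_0\in\bbP$ be nonempty. Choose $s=(p_0,T_0)\in\bbS$ and put
\[
A=\{((q,U),y)\in\bbS\times Y: q\Vdash_{\bbP}\check y\in\dot Z\}.
\]

Suppose first that $s$ forces, in $\bbS$, that $A[\dot H]$ is not countably covered. By $(\star)$ there is a balanced $\cF\ni s$ of size at most $\aleph_1$ such that $A[\cF]$ includes an uncountable antichain. The condition given by Lemma~\ref{L.bound} extends $p_0$ and forces $A[\cF]\subseteq\dot Z$.

Otherwise there are $s'=(p,T)\leq s$ and maps $h_i$ as in Lemma~\ref{L.crit}(2). Let $Z^*$ be the countably covered set that Lemma~\ref{L.key} associates with $p\rs T$ and the maps $h_i$. It suffices to show that $p\Vdash_{\bbP}\dot Z\subseteq Z^*$.

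Since $\bbP$ adds no reals, we need only consider $y\in Y$ and $q\leI p$ such that $q\Vdash_{\bbP}\check y\in\dot Z$. By \eqref{E.proj} we may assume that $(q,T)\leq s'$. We verify \eqref{E.key} for $q\rs T$. Let $r\in\bfQ^T$ satisfy $r\leq p\rs T$ and $r\leI q\rs T$. Let $r'$ agree with $r$ on $T$ and with $q$ on $\dom q\setminus T$. Then $(r',T)\leq s'$. Also $r'\leI q$, and so $((r',T),y)\in A$. Apply Lemma~\ref{L.crit}(2) with $s_0=s_1=(r',T)$ to obtain $s_2$ and $i$. For any $x\in[s_2]$ we have $x\rs T\in[r]$ and $y\subseteq h_i(x\rs T)$. Thus $y\in Z^*$, and the claim is proved.

\smallskip
Now let $G\subseteq\bbP_\kappa$ be generic. By Claim~1 and the chain condition, $V[G]$ has the same $\omega_1$-sequences of ordinals and the same cardinals as $V$. In particular $\fc=\aleph_2$. Since MA for $\aleph_1$ dense sets reduces to posets on $\omega_1$, MA holds in $V[G]$. Both alternatives of Claim~2 persist from an intermediate extension to $V[G]$, and so OCA holds by Lemma~\ref{L.univ}.

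Finally, $|\bbP_\kappa|=\kappa=\kappa^{\aleph_2}$, and counting nice names shows that $2^{\fc}=\kappa$ in $V[G]$. Proposition~\ref{P.auto} provides $\kappa$ distinct automorphisms of $\cP(D)/\hI$, none of which is represented by a Borel map on a nonmeager ideal. \qed

\subsection*{Proof of Theorem~\ref{T1}}
Let $\cI$ be the ideal of Proposition~\ref{P.ideal}, transferred to $\omega$. The columns of $D$ are finite, so the map $a\mapsto\{j:a_j\neq\emptyset\}$ is continuous. Therefore $\hI$ is $F_{\sigma\delta}$. Let $\cJ$ be a copy of $\hI$ on $\omega$, and apply Theorem~\ref{T2}. \qed

\section{Concluding remarks}

Rigidity proofs usually have two stages. One first finds continuous representations on $\cP(a)$ for a nonmeager family of sets $a$, and then combines them. In our model it is the second stage that fails. Given a sequence of disjoint finite subsets of $D$, a dense set of conditions in $\bfQ$ is total on infinitely many of them. By the theorem of Jalali-Naini and Talagrand, each $\Phi_\xi$ is therefore locally trivial in the sense of \cite{FaSh}.

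\begin{question}
Does OCA+MA imply that every isomorphism between Borel quotients is locally topologically trivial? Does it imply that two isomorphic Borel quotients admit some isomorphism with a continuous representation?
\end{question}

Theorem~\ref{T2} shows that the hypothesis on the ideal in the OCA Lifting Theorem cannot be dropped, and it suggests a candidate for the right one.

\begin{question}
Does OCA+MA imply the lifting theorem for every analytic ideal whose restrictions to positive sets are all $\sigma$-thin?
\end{question}

Notaro has shown that OCA+MA does not imply Baumgartner's axiom on $\aleph_1$-dense sets of reals (\cite{No}). That separation from PFA takes place in $H(\aleph_2)$, whereas our forcing leaves the $H(\aleph_2)$ of a model of PFA unchanged. For the same reason the automorphisms $\Phi_\xi$ in Corollary~\ref{C.star} do not belong to $L(\cP(\omega_1))$, so the corollary does not decide the problem from \cite{FaSh} about the $\bbP_{\max}$ extension itself. It remains to be seen which other consequences of PFA can be retained.

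\begin{question}
Are the conclusions of Theorem~\ref{T1} consistent with the P-ideal dichotomy?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ab} U.~Abraham, \emph{Proper forcing}, Handbook of Set Theory, Springer, 2010, pp.~333--394.

\bibitem{AsSc} D.~Asper\'o and R.~Schindler, \emph{Martin's Maximum$^{++}$ implies Woodin's axiom $(*)$}, Ann. of Math. (2) \textbf{193} (2021), 793--835.

\bibitem{Ba} J.~Bagaria, \emph{Bounded forcing axioms as principles of generic absoluteness}, Arch. Math. Logic \textbf{39} (2000), 393--401.

\bibitem{DFV} B.~De~Bondt, I.~Farah, and A.~Vignati, \emph{Trivial isomorphisms between reduced products}, arXiv:2307.06731.

\bibitem{Fa:AQ} I.~Farah, \emph{Analytic quotients: theory of liftings for quotients over analytic ideals on the integers}, Mem. Amer. Math. Soc. \textbf{148} (2000), no.~702.

\bibitem{Fa:Luzin} I.~Farah, \emph{Luzin gaps}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2197--2239.

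\bibitem{Fa:Rig} I.~Farah, \emph{Rigidity conjectures}, Logic Colloquium 2000, Lect. Notes Log., vol.~19, Assoc. Symbol. Logic, 2005, pp.~252--271.

\bibitem{Fa:All} I.~Farah, \emph{All automorphisms of the Calkin algebra are inner}, Ann. of Math. (2) \textbf{173} (2011), 619--661.

\bibitem{Fa:Biba} I.~Farah, \emph{Biba's trick, with applications}, arXiv:2412.09716.

\bibitem{FGVV} I.~Farah, S.~Ghasemi, A.~Vaccaro, and A.~Vignati, \emph{Corona rigidity}, arXiv:2201.11618.

\bibitem{FaSh} I.~Farah and S.~Shelah, \emph{Trivial automorphisms}, Israel J. Math. \textbf{201} (2014), 701--728.

\bibitem{Kw} A.~Kwela, \emph{On Farah ideals and beyond}, arXiv:2611.03432.

\bibitem{No} L.~Notaro, \emph{Open colorings and Baumgartner's Axiom}, arXiv:2601.01166.

\bibitem{Ru} W.~Rudin, \emph{Homogeneity problems in the theory of \v Cech compactifications}, Duke Math. J. \textbf{23} (1956), 409--419.

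\bibitem{Sh:b} S.~Shelah, \emph{Proper forcing}, Lecture Notes in Mathematics, vol.~940, Springer, 1982.

\bibitem{Sh:f} S.~Shelah, \emph{Proper and improper forcing}, Perspectives in Mathematical Logic, Springer, 1998.

\bibitem{ShSt:PFA} S.~Shelah and J.~Stepr\=ans, \emph{PFA implies all automorphisms are trivial}, Proc. Amer. Math. Soc. \textbf{104} (1988), 1220--1225.

\bibitem{ShSt:Some} S.~Shelah and J.~Stepr\=ans, \emph{Somewhere trivial autohomeomorphisms}, J. London Math. Soc. (2) \textbf{49} (1994), 569--580; arXiv:math/9308214.

\bibitem{To} S.~Todorcevic, \emph{Partition problems in topology}, Contemporary Mathematics, vol.~84, Amer. Math. Soc., 1989.

\bibitem{Ve} B.~Veli\v ckovi\'c, \emph{OCA and automorphisms of $\cP(\omega)/\mathrm{fin}$}, Topology Appl. \textbf{49} (1993), 1--13.

\bibitem{Vi} A.~Vignati, \emph{Rigidity conjectures}, arXiv:1812.01306.

\end{thebibliography}

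\end{document}
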